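# Power nonlinearities and operating functions on quasi-Banach modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical exponent $\gamma$ for the estimate $\||f|^{\gamma-1}f\|\lesssim\|f\|^\gamma$ on the weighted modulation algebras $M^{p,q}_s$ and $W^{p,q}_s$, for all $p,q\in(0,\infty]$ and in all dimensions. We also find the critical Hölder regularity which forces a function to operate on these spaces by composition. Finally we prove a converse, which for small $s$ describes the operating functions up to an arbitrarily small loss of smoothness.

## 0. Introduction

This paper is about the map $f\mapsto F(f)$ on modulation spaces when $F$ has limited smoothness. A function $F:\mathbf C\to\mathbf C$ *operates* on a space if $F\circ f$ belongs to the space whenever $f$ does.

Modulation spaces are useful for nonlinear dispersive equations because they are invariant under the Schrödinger group [1] and behave well under products. The product estimates go back to Feichtinger [5]. They were extended to all Lebesgue exponents in $(0,\infty]$ by Guo, Chen, Fan and Zhao [7], and to general weights and several factors by Toft [19]. In particular, the space $M^{p,q}_s(\mathbf R^d)$ with weight $\langle\xi\rangle^s$ is an algebra when
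$$S>\frac dr,\qquad\text{where}\quad S=s+\frac dq,\quad r=\min(1,p,q).\tag{0.1}$$
For $p,q\ge1$ this reads $s>d/q'$, and it covers all algebras in the scale except the unweighted $M^{p,1}$ (see [9]). It follows that
$$\||f|^{\gamma-1}f\|_{M^{p,q}_s}\lesssim\|f\|_{M^{p,q}_s}^\gamma\tag{0.2}$$
when $\gamma$ is an odd integer. Ruzhansky, Sugimoto and Wang [17] raised the problem of such estimates for other exponents.

For unweighted $M^{p,1}$ the answer is negative, and only real analytic functions operate on $M^{1,1}$. See Bhimani and Ratnakumar [2] and Kobayashi and Sato [10]. These results are counterparts of the theorem of Helson, Kahane, Katznelson and Rudin [8].

With weights there are positive results. Sugimoto, Tomita and Wang [18] treated $q=2$, and Kato, Sugimoto and Tomita [9] treated smooth $F$ and $q\ge4/3$. Reich and Sickel [15] gave sufficient conditions of finite smoothness in the Banach algebra range, which apply to large powers. For weighted Fourier algebras on the circle, with the smoothness of $F$ measured in another such algebra, see Leblanc [12] and Kobayashi and Sato [11]. To our knowledge, the exponent $1+1/(2s)$, which appears below for $d=q=1$, originates in Leblanc's work, while the critical exponent in (0.2) was known only for the Sobolev spaces $H^s=M^{2,2}_s$ (see [16]).

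To state our result, put
$$s_-=\min\Big(s,S-\frac d2\Big),\qquad s_+=\max\Big(s,S-\frac d2\Big),$$
$$\gamma_0=\max\Big(\frac{s_+}{s_-},\ \frac S{s_-+d/p},\ \frac{s_++d/p}S\Big),$$
and
$$\gamma_P=\max\Big(\gamma_0,\ s-1+\frac1q,\ S-\frac{d+1}2,\ \frac{S-1}{1+(d-1)/p}\Big),\qquad \gamma_H=\max\Big(\gamma_0,\ s_+,\ \frac S{1+d/p}\Big).$$
We write $C^\gamma_{loc}$ for the local Hölder class on $\mathbf C=\mathbf R^2$.

**Theorem 0.1.** *Let $p,q\in(0,\infty]$ and suppose that (0.1) holds. Then the following is true.*

1. *Let $\gamma>0$ be different from an odd integer. If $\gamma>\gamma_P$, then (0.2) holds. If $\gamma<\gamma_P$, then there is a real-valued $f\in M^{p,q}_s$ such that $|f|^{\gamma-1}f\notin M^{p,q}_s$.*
2. *If $\gamma>\gamma_H$, then every $F\in C^\gamma_{loc}$ with $F(0)=0$ operates on $M^{p,q}_s$. This fails for every $\gamma<\gamma_H$.*
3. *Every continuous function which operates on $M^{p,q}_s$ belongs to $C^\gamma_{loc}$ for all $\gamma<s_+/s_-$.*

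The endpoints $\gamma=\gamma_P$ and $\gamma=\gamma_H$ are not decided here.

For $H^s$ we recover the classical value $\gamma_P=\max(1,s-\frac12)$. For $M^{p,1}_s$ with $1\le p\le2$ we get
$$\gamma_P=\max\Big(1+\frac d{2s},\ s+\frac{d-1}2\Big),\qquad\gamma_H=\max\Big(1+\frac d{2s},\ s+\frac d2\Big).$$
So a given power can fail to operate because $s$ is too small, as well as because $s$ is too large. If $0<s\le1$, then (2) and (3) show that the operating functions of these spaces are those of Hölder regularity $1+d/(2s)$ with $F(0)=0$, up to an arbitrarily small loss. This regularity tends to infinity as $s\to0$, in agreement with [2, 8].

The positive results rest on a higher order version of Meyer's telescoping argument [13], whose first order form is used in [9]. We telescope Taylor polynomials of $F$ after smoothing $F$ at a scale which depends on the point, namely the local oscillation of $f$. For powers there is a further gain near the zeros of $f$, which comes from a variation estimate of the kind used in [3, 4].

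The main counterexamples are obtained by restricting functions with a singular hypersurface in a torus of large dimension to a lacunary subtorus. The use of lacunary frequencies and of uniform boundedness in such problems is classical [8].

Section 1 contains preliminaries. The sufficient conditions are proved in Section 2, and their sharpness in Section 3. In Section 4 we prove Theorem 0.1 (3), treat the spaces $W^{p,q}_s$, and give an application to nonlinear Schrödinger equations.

## 1. Preliminaries

In this section we collect the facts on modulation spaces and Wiener spaces that we need. The *spectrum* of a function is the support of its Fourier transform.

### 1.1. Modulation spaces

Let $\phi\in\mathscr S(\mathbf R^d)\setminus0$ and $V_\phi f(x,\xi)=\mathscr F(f\,\overline{\phi(\cdot-x)})(\xi)$. The spaces $M^{p,q}_s$ and $W^{p,q}_s$ are defined by the quasi-norms
$$\big\|\|\langle\xi\rangle^sV_\phi f\|_{L^p_x}\big\|_{L^q_\xi}\qquad\text{and}\qquad\big\|\|\langle\xi\rangle^sV_\phi f\|_{L^q_\xi}\big\|_{L^p_x}.$$
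They are complete, independent of $\phi$, and increase with $p$ and $q$. The $r$-th power of each quasi-norm is subadditive (see [6, 19]). We omit the index $s$ when it is zero.

From now on $X=M^{p,q}_s(\mathbf R^d)$, and (0.1) is assumed. Note that $s>0$ and $S>d$.

Take $\varphi\in C_0^\infty$ with $\sum_{m\in\mathbf Z^d}\varphi(\cdot-m)=1$, and let $P_{N,m}=\varphi(D/N-m)$ for $N\ge1$. It is standard that
$$\|f\|_X\asymp\big\|\{\|P_{1,m}f\|_{L^p}\}_m\big\|_{\ell^q_s},\tag{1.1}$$
and likewise without weight (see [20]). Fourier multipliers with bounded derivatives of all orders are bounded on $X$. Counting overlaps in (1.1) gives, uniformly in $N$,
$$N^s\big\|\{\|P_{N,m}g\|_{M^{p,q}}\}_m\big\|_{\ell^q_s}\lesssim\|g\|_X\quad\text{if }g\text{ has spectrum in }\{|\xi|\ge N\},\tag{1.2}$$
$$\Big\|\sum_mg_m\Big\|_X\lesssim N^s\big\|\{\|g_m\|_{M^{p,q}}\}_m\big\|_{\ell^q_s}\quad\text{if }g_m\text{ has spectrum in }B(Nm,CN).\tag{1.3}$$

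By (0.1) we have $\ell^q_s\subseteq\ell^r$. Hence $X\subseteq M^{\infty,1}$, and the elements of $X$ are bounded and uniformly continuous. Combining $\ell^q_s\subseteq\ell^r$ with $\ell^{q/r}*\ell^1\subseteq\ell^{q/r}$ and $\langle m+m'\rangle^{sr}\lesssim\langle m\rangle^{sr}+\langle m'\rangle^{sr}$, we get
$$\|(a_0^r*\cdots*a_k^r)^{1/r}\|_{\ell^q_s}\lesssim\prod_i\|a_i\|_{\ell^q_s},\qquad a_i\ge0.\tag{1.4}$$

### 1.2. Wiener spaces

Let $\mathsf W(u,v)$ have the quasi-norm $\|\{\|g\|_{L^u(j+[0,1]^d)}\}_j\|_{\ell^v(\mathbf Z^d)}$. Suppose that $K\in L^1$ and $|K(x)|\lesssim|x|^{-d/r-1}$ for $|x|\ge1$. Then $N^dK(N\cdot)$ is bounded in $\mathsf W(1,r)$ for $N\ge1$, and Young's inequality gives
$$\|N^dK(N\cdot)*g\|_{\mathsf W(u,v)}\lesssim\|g\|_{\mathsf W(u,v)},\qquad u\ge1,\ v\ge r.\tag{1.5}$$
We fix $w(x)=c\langle x\rangle^{-d/r-3}$ with $\int w=1$, and put $w_N=N^dw(N\cdot)$.

**Lemma 1.1.** *Let $g$ have spectrum in a ball of radius $CN$.*

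1. *If $v\le p$, $0\le\theta\le\min(\frac12,\frac1q,\frac1v)$ and $\frac1u=1-\theta$, then $N^s\|g\|_{M^{p,q}}\lesssim N^{S-d\theta}\|g\|_{\mathsf W(u,v)}$.*
2. *If $v\ge p$, $u\ge1$ and $\vartheta=\max(\frac12,\frac1q,\frac1v,1-\frac1u)$, then $N^{S-d\vartheta}\|g\|_{\mathsf W(u,v)}\lesssim N^s\|g\|_{M^{p,q}}$.*

*Proof.* Only $O(N^d)$ terms in (1.1) are non-zero. Take a compactly supported window.

For (1), let $a=1/\theta$. The inequalities of Hölder, Minkowski and Hausdorff–Young give, in this order,
$$N^{d(\theta-1/q)}\|g\|_{M^{p,q}}\lesssim\|g\|_{M^{v,a}}\le\|g\|_{W^{v,a}}\lesssim\|g\|_{\mathsf W(u,v)}.$$

For (2), let $a=1/\vartheta$ and $a_1=\max(1,a)$. Then $a_1\le2$ and $u\le a_1'$. The same inequalities in reverse order give
$$\|g\|_{\mathsf W(u,v)}\lesssim\|g\|_{W^{v,a_1}}\lesssim\|g\|_{W^{v,a}}\le\|g\|_{M^{v,a}}\lesssim N^{d(\vartheta-1/q)}\|g\|_{M^{p,q}}.\qquad\square$$

### 1.3. Functions supported in separated cubes

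Let $Q_0=[-\frac\pi4,\frac\pi4]^d$. For a family $g=(g_j)_{j\in J}$ of functions supported in $Q_0$, put
$$[\![g]\!]=\Big\|\big\{\|\{\widehat g_j(m)\}_j\|_{\ell^p(J)}\big\}_m\Big\|_{\ell^q_s(\mathbf Z^d)}.$$
If the points $x_j\in\pi\mathbf Z^d$ are distinct, then
$$\Big\|\sum_jg_j(\cdot-x_j)\Big\|_X\asymp[\![g]\!].\tag{1.6}$$
This is the Gabor characterization of $X$ (see [6] and the preliminaries of [19]) on the lattice $\pi\mathbf Z^d\times\mathbf Z^d$, with a window which equals $1$ on $Q_0$ and is supported in $3Q_0$.

## 2. Composition estimates on modulation spaces

In this section we prove the positive assertions of Theorem 0.1. We identify $\mathbf C$ with $\mathbf R^2$, put $\nu=\lceil\gamma\rceil$, and consider two conditions on $F$.

**(H)** $\gamma>\gamma_H$, the derivatives of $F$ of order $\nu-1$ satisfy a global Hölder condition of order $\gamma-\nu+1$, and $\partial^\mu F(0)=0$ for $|\mu|<\nu$.

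**(P)** $\gamma>\gamma_P$, and $F$ is smooth outside the origin and positively homogeneous of degree $\gamma$.

**Theorem 2.1.** *If (H) or (P) holds, then $\|F(f)\|_X\lesssim\|f\|_X^\gamma$ for $f\in X$.*

Suppose that $F\in C^\gamma_{loc}$, $F(0)=0$ and $\gamma>\gamma_H$. We may cut off $F$ outside a large disc and subtract its Taylor polynomial at the origin. Theorem 2.1 and the algebra property then give
$$\|F(f)\|_X\le C_{F,R}\|f\|_X\quad\text{when }\|f\|_X\le R.\tag{2.1}$$
So Theorem 2.1 contains the sufficiency parts of Theorem 0.1 (1) and (2).

We first choose some exponents. Let
$$\theta=\min\Big(\frac12,\frac1q,\frac\gamma p\Big),\qquad\frac1u=1-\theta,\qquad\frac1v=\max\Big(\frac1p,\theta\Big),$$
$$\rho=S-d\theta,\qquad t_0=S-d\max\Big(\frac12,\frac1q,\frac1{\gamma v},1-\frac1{\gamma u}\Big),$$
and put $Z=\mathsf W(u,v)$ and $Y=\mathsf W(\gamma u,\gamma v)$. Since $\gamma>\gamma_0\ge1$, we have $r\le v\le p\le\gamma v$. If $g$ has spectrum in a ball of radius $CN$, then Lemma 1.1 gives
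$$N^{t_0}\|g\|_Y\lesssim N^s\|g\|_{M^{p,q}}\lesssim N^\rho\|g\|_Z.\tag{2.2}$$

We have $\rho=\max(s_+,S-\gamma d/p)$ and
$$\gamma t_0=\min\big(\gamma s_-,\ \gamma S-d/p,\ \gamma S-d\theta,\ \gamma(S-d)+d-d\theta\big).$$
The first two entries exceed $\rho$ because $\gamma>\gamma_0$. The last two exceed $\rho$ because $\gamma>1$ and $S>d$. The remaining entries of $\gamma_H$ give $\rho<\gamma$ in case (H). Those of $\gamma_P$ give $S-1-(d-1)\theta<\gamma$, that is $\rho<\gamma+1/u$, in case (P). Hence we can fix $t$ such that
$$\frac\rho\gamma<t<t_0,\qquad t<1\ \text{ in case (H)},\qquad t<1+\frac1{\gamma u}\ \text{ in case (P)}.\tag{2.3}$$
In both cases $0<t<2$.

The proof of Theorem 2.1 needs three lemmas. The first is a product estimate in which one factor counts as a fractional number of factors.

**Lemma 2.2.** *Let $0\le k<\gamma$ be an integer and $0\le b\in Y\cap L^\infty$. Suppose that $R\in C^\infty$ satisfies $|\partial^\alpha R|\le C_\alpha N^{|\alpha|}b^{\gamma-k}$ for every $\alpha$, and that $g_1,\dots,g_k\in X$ have spectra in $\{|\xi|\ge N\}$. Then*
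$$\|Rg_1\cdots g_k\|_X\lesssim N^{\rho-kt_0}\|b\|_Y^{\gamma-k}\prod_i\|g_i\|_X.$$

*Proof.* Let $Y_k=\mathsf W\big(\frac{\gamma u}{\gamma-k},\frac{\gamma v}{\gamma-k}\big)$, and put
$$a_0(m)=\|P_{N,m}R\|_{Y_k},\qquad a_i(m)=\|P_{N,m}g_i\|_Y.$$
Integration by parts gives $|P_{N,m}R|\lesssim\langle m\rangle^{-A}\,w_N*b^{\gamma-k}$ for every $A$. Hence $\|a_0\|_{\ell^q_s}\lesssim\|b\|_Y^{\gamma-k}$ by (1.5). By (2.2) and (1.2), $\|a_i\|_{\ell^q_s}\lesssim N^{-t_0}\|g_i\|_X$.

The product $Rg_1\cdots g_k$ is the uniformly convergent sum of the functions
$$G_m=\sum_{m_0+\cdots+m_k=m}P_{N,m_0}R\,\prod_{i=1}^kP_{N,m_i}g_i.$$
Each term of $G_m$ has spectrum in $B(Nm,CN)$. By Hölder's inequality, its quasi-norm in $Z$ is at most $\prod_{i=0}^ka_i(m_i)$. So (2.2) gives
$$N^s\|G_m\|_{M^{p,q}}\lesssim N^\rho(a_0^r*\cdots*a_k^r)(m)^{1/r}.$$
The result follows from (1.3) and (1.4). $\square$

Let $\Theta$ denote a real, even, smooth function, on $\mathbf R^2$ or on $\mathbf R^d$, which equals $1$ on the unit ball and is supported in the ball of radius $2$.

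**Lemma 2.3.** *There is a smooth function $\widetilde F(y,\tau)$ on $\mathbf R^2\times(0,\infty)$ such that $|\widetilde F(y,\tau)-F(y)|\lesssim\tau^\gamma$ and*
$$|\partial_y^\mu\partial_\tau^j\widetilde F|\lesssim\tau^{\gamma-|\mu|-j}\quad\text{if }j\ge1\text{ or }|\mu|\ge\nu,\tag{2.4}$$
$$|\partial_y^\mu\widetilde F|\lesssim(|y|+\tau)^{\gamma-|\mu|}\quad\text{if }|\mu|<\nu.\tag{2.5}$$
*In case (P) we also have $\partial_\tau\widetilde F=0$ for $|y|>2\tau$.*

*Proof.* In case (P), take $\widetilde F=F(y)(1-\Theta(y/\tau))$ and use homogeneity.

In case (H), take $\widetilde F(\cdot,\tau)=\Theta(\tau D)F$. Then (2.5) follows from $|\partial^\mu F(y)|\lesssim|y|^{\gamma-|\mu|}$. The derivatives in (2.4) have the form $\tau^{-|\mu|-j}\sigma(\tau D)F$, where $\sigma\in C_0^\infty$ vanishes to order $\nu$ at the origin. The operators $\sigma(\tau D)$ and $\Theta(\tau D)-1$ annihilate polynomials of degree less than $\nu$. Subtracting the Taylor polynomial of $F$ at $y$ therefore gives the other estimates. $\square$

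Now let $\|f\|_X=1$ and $N\in\{1,2,4,\dots\}$. Put $f_N=\Theta(D/N)f$ and $\Delta_N=f_{2N}-f_N$. The oscillation of $f$ at scale $1/N$ is
$$\tau_N(x)=\iint|f(y)-f(z)|\,w_N(x-y)\,w_N(x-z)\,dy\,dz.$$
We also put $e_N=\min(\tau_N,\,w_N*|\Delta_N|)$.

We have $w_{2N}\asymp w_N$ and $|\partial^\alpha w|\lesssim w$. Moreover, $|N^d\psi(N\cdot)*f|\lesssim\tau_N$ for every $\psi\in\mathscr S$ with integral zero. It follows that
$$\begin{gathered}\tau_{2N}\asymp\tau_N,\qquad|\partial^\alpha\tau_N|\lesssim N^{|\alpha|}\tau_N,\qquad|\partial^\alpha\Delta_N|\lesssim N^{|\alpha|}e_N,\\ |\partial^\alpha f_N|\lesssim N^{|\alpha|}\tau_N\quad\text{for }\alpha\ne0.\end{gathered}\tag{2.6}$$
Let $E_N=\mathbf R^d$ in case (H). In case (P), let $E_N=\{|f_N|\le C_0\tau_N\}$, where $C_0$ is a large constant.

**Lemma 2.4.** *We have $\|f_1\|_Y+\|\tau_1\|_Y\lesssim1$ and $\|e_N\|_Y+\|\tau_N1_{E_N}\|_Y\lesssim N^{-t}$.*

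*Proof.* By (2.2) and (1.5),
$$\|\partial^\alpha f_1\|_Y\lesssim1,\qquad\|\partial^\alpha\Delta_K\|_Y\lesssim K^{|\alpha|-t_0}.\tag{2.7}$$
This gives the bounds for $f_1$ and $e_N$. Summing over dyadic $K$ and using $0<t<\min(2,t_0)$, we also get
$$\|f-f_N\|_Y+N^{-2}\|\nabla^2f_N\|_Y\lesssim N^{-t}.$$

Since $\tau_N(x)\le2\int|f(x+y)-f_N(x)|w_N(y)\,dy$, Taylor's formula yields
$$\tau_N\lesssim N^{-1}|\nabla f_N|+h_N,\qquad h_N=w_N*|f-f_N|+N^{d-2}\widetilde w(N\cdot)*|\nabla^2f_N|,\tag{2.8}$$
where $\widetilde w(z)=|z|^2\int_0^1\sigma^{-d-2}w(z/\sigma)\,d\sigma$. This kernel is integrable and is $O(|z|^{-d/r-1})$ at infinity. Hence $\|h_N\|_Y\lesssim N^{-t}$ by (1.5), and in particular $\|\tau_1\|_Y\lesssim1$. In case (H) we have $t<1$, so (2.7) gives $N^{-1}\|\nabla f_N\|_Y\lesssim N^{-t}$, and the proof is complete.

Consider case (P). By (2.8), at each point of $E_N$ either $\tau_N\lesssim h_N$, or
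$$\tau_N\lesssim N^{-1}|\partial_lg|\quad\text{and}\quad N|g|\le C_1|\partial_lg|$$
for some $l$ and some $g\in\{\operatorname{Re}f_N,\operatorname{Im}f_N\}$. Fix $l$ and $g$, and let $E=\{N|g|\le C_1|\partial_lg|\}$. It suffices to prove that
$$\|1_E\,\partial_lg\|_Y\lesssim N^{1-t}.\tag{2.9}$$

Let $a=\gamma u$, and let $I$ be a unit segment parallel to the $x_l$-axis. For functions on $I$ we use the norm
$$\|H\|_V=\sup|H|+\sup\Big(\sum_i|H(y_{i+1})-H(y_i)|^a\Big)^{1/a},$$
where the last supremum is over increasing sequences in $I$.

Let $I_i$ be the components of $\{g'\ne0\}$ in $I$, and let $m_i=\sup_{I_i}|g'|$. Since $g$ is monotone on $I_i$,
$$\int_{E\cap I_i}|g'|^a\le m_i^{a-1}\int_{I_i}|g'|\,1_{\{|g|\le C_1m_i/N\}}\le\frac{2C_1m_i^a}N.$$
Unless $I_i=I$, the function $g'$ vanishes at an endpoint of $I_i$. Thus $\sum m_i^a\le\|g'\|_V^a$, and
$$\|1_Eg'\|_{L^a(I)}\lesssim N^{-1/a}\|g'\|_V.$$

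For real $H\in C^1(I)$ and $K\ge1$, the inequality $|y-z|^a\lesssim\big||y|^{a-1}y-|z|^{a-1}z\big|$ gives
$$\|H\|_V^a\lesssim\int_I\big(|H|^a+|H|^{a-1}|H'|\big)\lesssim K\big(\|H\|_{L^a(I)}+K^{-1}\|H'\|_{L^a(I)}\big)^a.$$
We apply this to each piece of $g'$ in the decomposition $f_N=f_1+\sum_{K<N}\Delta_K$. We then take the $L^a$ norm in the other variables of a unit cube, and the $\ell^{\gamma v}$ quasi-norm over the cubes. By (2.7) and (2.3),
$$\|1_E\,\partial_lg\|_Y^r\lesssim N^{-r/a}\sum_{K\le N}K^{r(1+1/a-t_0)}\lesssim N^{r(1-t)},$$
where $K$ is dyadic. This is (2.9). $\square$

*Proof of Theorem 2.1.* Replacing $F$ by $\lambda^{-\gamma}F(\lambda\,\cdot)$ does not change the constants in Lemma 2.3, so we may assume that $\|f\|_X=1$. The result is trivial for constant $f$. Otherwise $\tau_N>0$ everywhere. Let
$$T(y,\tau;z)=\sum_{|\mu|<\nu}\partial_y^\mu\widetilde F(y,\tau)\frac{(z-y)^\mu}{\mu!},\qquad U_N=T(f_N,\tau_N;f).$$
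Since $f_N\to f$ and $\tau_N\to0$ uniformly, $U_N\to F(f)$ uniformly.

By (2.4)–(2.6), every derivative of $(\partial_y^\mu\widetilde F)(f_1,\tau_1)$, $|\mu|<\nu$, is $O((|f_1|+\tau_1)^{\gamma-|\mu|})$. Lemmas 2.2 and 2.4 therefore give $\|U_1\|_X\lesssim1$.

To estimate $U_{2N}-U_N$, we integrate the derivative of $T(y,\tau;f)$ along the segment
$$y=f_N+\sigma\Delta_N,\qquad\tau=(1-\sigma)\tau_N+\sigma\tau_{2N},\qquad0\le\sigma\le1.$$
In the $y$-derivatives all lower order terms cancel:
$$\partial_{y_i}T=\sum_{|\mu|=\nu-1}\partial_{y_i}\partial_y^\mu\widetilde F(y,\tau)\frac{(z-y)^\mu}{\mu!}.$$
Expanding $f-y=(f-f_{2N})+(1-\sigma)\Delta_N$, we obtain
$$U_{2N}-U_N=\sum_{|\kappa|<\nu}R_\kappa\,(f-f_{2N})^\kappa.$$
Here $R_\kappa$ is a finite sum of integrals over $\sigma$, with polynomial weights in $\sigma$, of functions of two types:

- (A) $(\partial_y^\mu\widetilde F)(y,\tau)\,\Delta_N^{\mu-\kappa}$, where $|\mu|=\nu$ and $\mu\ge\kappa$;
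- (B) $(\partial_\tau\partial_y^\mu\widetilde F)(y,\tau)\,(\tau_{2N}-\tau_N)\,\Delta_N^{\mu-\kappa}$, where $|\mu|<\nu$ and $\mu\ge\kappa$.

Now apply $\partial_x^\alpha$. By (2.4), each further derivative of $\widetilde F$ costs a factor $\tau_N^{-1}$. By (2.6), the accompanying derivative of $y$ or $\tau$ supplies a factor $\tau_N$. Since $e_N\le\tau_N$ and $\gamma\le\nu$, the derivatives of (A) are bounded by a constant times
$$N^{|\alpha|}\tau_N^{\gamma-\nu}e_N^{\nu-|\kappa|}\le N^{|\alpha|}e_N^{\gamma-|\kappa|}.$$
Those of (B) are $O(N^{|\alpha|}\tau_N^{\gamma-|\kappa|})$. In case (P) they vanish where $|y|>2\tau$, and hence outside $E_N$ if $C_0$ is large. Thus
$$|\partial^\alpha R_\kappa|\lesssim N^{|\alpha|}\big(e_N+\tau_N1_{E_N}\big)^{\gamma-|\kappa|}.$$

The real and imaginary parts of $f-f_{2N}$ are bounded in $X$ and have spectra in $\{|\xi|\ge N\}$. Lemmas 2.2 and 2.4 now give
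$$\|U_{2N}-U_N\|_X\lesssim N^{\rho-\gamma t}.$$
The exponent is negative by (2.3). Hence $U_N$ converges in $X$, and $\|F(f)\|_X\lesssim1$. $\square$

## 3. Sharpness of the exponents

In this section we prove the negative assertions of Theorem 0.1 (1) and (2).

**Theorem 3.1.** *Let $\gamma>0$.*

1. *Let $F(t)=|t|^\gamma$ or $F(t)=|t|^\gamma\operatorname{sgn}t$, and suppose that $F$ is not a polynomial. If $F(f)\in X$ for every real-valued $f\in X$, then $\gamma\ge\gamma_P$.*
2. *If every $F\in C^\gamma_{loc}$ with $F(0)=0$ operates on $X$, then $\gamma\ge\gamma_H$.*

We need some preparations. A *test family* is a finite family of real functions in $C_0^\infty(Q_0)$.

**Lemma 3.2.** *Let $\mathcal B$ be a Banach space, continuously embedded in $C(\mathbf R)$, whose elements vanish at $0$. Suppose that $F(f)\in X$ for all $F\in\mathcal B$ and all real $f\in X$. Then there is a $\delta>0$ such that $[\![F(g)]\!]\le\delta^{-1}\|F\|_{\mathcal B}$ for every $F\in\mathcal B$ and every test family with $[\![g]\!]\le\delta$.*

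*Proof.* Otherwise there are $F_l$ of norm one and test families $g^l$ with $[\![g^l]\!]\le2^{-l}$ and $[\![F_l(g^l)]\!]>2^l$. Translate all members of all these families to distinct points of $\pi\mathbf Z^d$, and let $f$ be their sum. By (1.6), $f\in X$ and $\|F_l(f)\|_X\to\infty$. But $F\mapsto F(f)$ is bounded from $\mathcal B$ to $X$ by the closed graph theorem. $\square$

Fix $\eta\in C_0^\infty(Q_0)$ with $\eta\ge0$ and $\eta=1$ near the origin. Our test families are built from pieces of three kinds:
$$[\![(\eta e^{i\xi\cdot x})_{j\in J}]\!]\lesssim\langle\xi\rangle^s|J|^{1/p},\tag{3.1}$$
$$[\![(\eta e^{i(\xi+cj)\cdot x})_{j\in J}]\!]\lesssim(|\xi|+N)^sN^{d/q}\qquad\text{if }J\subseteq\mathbf Z^d\cap B(0,2N),\tag{3.2}$$
$$[\![(\eta e^{i(\pm N|x|^2+\xi_j\cdot x)})_{j\in J}]\!]\lesssim N^{S-d/2}|J|^{1/p}\qquad\text{if }|\xi_j|\lesssim N.\tag{3.3}$$
In (3.2), $c\neq0$ is fixed. The first two bounds follow from the decay of $\widehat\eta$. In (3.3) the Fourier transforms are $O(N^{-d/2}\langle m/N\rangle^{-A})$ for every $A$, by stationary phase.

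The next lemma transfers Fourier coefficients from the torus $\mathbf T^{d_1}=(\mathbf R/2\pi\mathbf Z)^{d_1}$ to $\mathbf R^d$.

**Lemma 3.3.** *Let $H\in C(\mathbf T^{d_1})$, let $\Phi:\mathbf R^d\to\mathbf R^{d_1}$ be continuous, and let $\eta_0\ge0$ be a fixed non-zero continuous function supported in $Q_0$. Put $h_\omega=\eta_0H(\Phi+\omega)$. If $k\in\mathbf Z^{d_1}$ and $k\cdot\Phi(x)=m\cdot x$ for all $x$, then*
$$\int_{\mathbf T^{d_1}}|\widehat h_\omega(m)|\,d\omega\gtrsim|\widehat H(k)|.$$

*Proof.* The integral of $\widehat h_\omega(m)e^{-ik\cdot\omega}$ is a fixed positive multiple of $\widehat\eta_0(0)\widehat H(k)$. $\square$

Next we construct functions which are singular along a hypersurface. Let $\chi\in C_0^\infty(-\frac1{2d_1},\frac1{2d_1})$ be non-negative, equal to $1$ near $0$, and such that all its positive powers are smooth. Write $y=(y_1,y')\in\mathbf R^{d_1}$. For a continuous $F$ and a real polynomial $P(y')$, let
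$$H_P(y)=(\chi F)(y_1+P(y'))\prod_{l\ge2}\chi(y_l).$$
With $L$ a large integer, we use the polynomials
$$P_*=|y'|^2,\qquad P_j=\frac{j\cdot y'}L\quad(j\in\mathbf Z^{d_1-1},\ |j_l|\le L).$$
Then $H_P$ is supported in $[-\frac12,\frac12]^{d_1}$, and we also regard it as a function on $\mathbf T^{d_1}$. Up to a constant factor,
$$\widehat H_P(k)=\widehat{\chi F}(k_1)\int e^{i(k_1P(y')-k'\cdot y')}\prod_{l\ge2}\chi(y_l)\,dy'.$$

Choose $c\in(0,\frac12)$ such that $\chi=1$ on $[-c,c]$, and let
$$A_L=\{k\in\mathbf Z^{d_1}\,;\ L\le k_1\le2L,\ |k_l|\le cL\text{ for }l\ge2\}.$$
For $k\in A_L$ we have
$$|\widehat H_{P_*}(k)|\asymp L^{-(d_1-1)/2}|\widehat{\chi F}(k_1)|,\tag{3.4}$$
$$|\widehat H_{P_j}(k)|\asymp|\widehat{\chi F}(k_1)|\quad\text{if }|k_l-k_1j_l/L|\le1\text{ for }l\ge2.\tag{3.5}$$
Here (3.4) follows by stationary phase, and (3.5) holds because $|\widehat\chi|\asymp1$ on $[-1,1]$. Every $k\in A_L$ satisfies the condition in (3.5) for some $j=j(k)$.

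*Proof of Theorem 3.1 (1).* Apply Lemma 3.2 to the span of $F$. By homogeneity,
$$[\![F(g)]\!]\lesssim[\![g]\!]^\gamma\tag{3.6}$$
for every test family.

Since $F$ is not a polynomial, $\widehat F$ is a non-zero multiple of $k^{-\gamma-1}$ for $k>0$. The Fourier transform of $(1-\chi)F$ decreases rapidly at infinity. Hence $|\widehat{\chi F}(k)|\asymp k^{-\gamma-1}$ for large $k$.

Furthermore $F(ab)=F(a)F(b)$, so that $H_P=F(G_P)$, where
$$G_P(y)=(y_1+P(y'))\,\chi^{1/\gamma}(y_1+P(y'))\prod_{l\ge2}\chi^{1/\gamma}(y_l).$$
The functions $G_P$ stay in a bounded subset of $C_0^\infty$.

*Step 1. Smooth functions.* Let $d_1=d$. Apply (3.6) to $G_{P_0}$, to $G_{P_*}$, and to the family of all $G_{P_j}$. By (3.4) and (3.5) we get, respectively,
$$L^{s+1/q-\gamma-1}\lesssim1,\qquad L^{S-\gamma-(d+1)/2}\lesssim1,\qquad L^{S-\gamma-1}\lesssim L^{\gamma(d-1)/p}.$$
So $\gamma$ is at least as large as each of the last three entries of $\gamma_P$. It remains to prove that $\gamma\ge\gamma_0$.

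*Step 2. The case $q\ge2$.* Here $s_+=s$ and $s_-=S-d/2$. Let $G(y)=\cos y_1+\cos y_2$. Then $F(G)$ has a non-zero Fourier coefficient at some $k$ with $k_1k_2\ne0$. Indeed, otherwise $F(a+b)=F(a)+F(b)$ for $|a|,|b|\le1$, and $F$ would be linear.

For real phases $\Psi_j$ and points $\xi_j\in\mathbf Z^d$, put
$$\Phi_j=(k_2\Psi_j+\xi_j\cdot x,\ -k_1\Psi_j),\qquad g_j=\eta\,G(\Phi_j+\omega_j).\tag{3.7}$$
Then $k\cdot\Phi_j=k_1\xi_j\cdot x$. By Lemma 3.3 with $\eta_0=\eta^\gamma$, we can choose $\omega_j$ such that $|\widehat{F(g_j)}(k_1\xi_j)|\gtrsim1$.

Let $N$ be a large integer, $\xi^0=(N,0,\dots,0)$ and $J=\{j\in\mathbf Z^d;\ N\le|j|<2N\}$. We make three choices, and estimate $[\![g]\!]$ by (3.2) and (3.3).

- For one function, with $\Psi=N|x|^2$ and $\xi=\xi^0$, (3.6) gives $N^s\lesssim N^{\gamma(S-d/2)}$.
- For $j\in J$, $\Psi_j=N|x|^2$ and $\xi_j=j$, it gives $N^S\lesssim N^{\gamma(S-d/2+d/p)}$.
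- For $j\in J$, $\Psi_j=j\cdot x$ and $\xi_j=\xi^0$, it gives $N^{s+d/p}\lesssim N^{\gamma S}$.

Letting $N\to\infty$, we get $\gamma\ge\gamma_0$.

*Step 3. The case $q\le2$.* Here $s_-=s$ and $s_+=S-d/2$. Fix $n\ge2$, on which the implicit constants may now depend. Let $d_1=nd$, $N=L^n$ and
$$\Phi(x)=\big((5L)^{n-1}x,\dots,5Lx,x\big).\tag{3.8}$$
Define $m(k)\in\mathbf Z^d$ by $k\cdot\Phi(x)=m(k)\cdot x$. Then $|m(k)|\lesssim L^{n-1}|k|$. On $A_L$ the map $k\mapsto m(k)$ is injective, and $4N\le|m(k)|\lesssim N$. Moreover $|A_L|\asymp N^d$.

First let
$$g_k=\eta\,G_{P_{j(k)}}(\Phi+\omega_k),\qquad k\in A_L.$$
Expanding the functions $G_P$ in Fourier series and using (3.1), we get $[\![g]\!]\lesssim N^{s+d/p}$. By (3.5) and Lemma 3.3, we can choose $\omega_k$ such that $|\widehat{F(g_k)}(m(k))|\gtrsim L^{-\gamma-1}$. Hence
$$N^SL^{-\gamma-1}\lesssim N^{\gamma(s+d/p)}.\tag{3.9}$$

Next let $J=\{0\}$ or $J=\{j\in\mathbf Z^d;\ |j|\le N\}$, and put
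$$g_j=\eta\,G_{P_*}(\Phi+\omega_j)\cos(j\cdot x+\omega_j'),\qquad j\in J.$$
By Fourier expansion, (3.1) and (3.2), we have $[\![g]\!]\lesssim N^s$ in the first case and $[\![g]\!]\lesssim N^S$ in the second.

Let $\varepsilon=0$ if $F$ is even, and $\varepsilon=1$ if $F$ is odd. The $\varepsilon$-th Fourier coefficient of $F\circ\cos$ is non-zero. For fixed $j$, the points $m(k)+\varepsilon j$, $k\in A_L$, are distinct and belong to
$$\Omega=\{m\in\mathbf Z^d\,;\ N\le|m|\le C_nN\}.$$
Apply Lemma 3.3 on $\mathbf T^{d_1+1}$ at the frequencies $(k,\varepsilon)$, sum over $k\in A_L$, and use (3.4). It follows that $\omega_j$ and $\omega_j'$ can be chosen such that
$$\sum_{m\in\Omega}|\widehat{F(g_j)}(m)|\gtrsim N^{d/2}L^{-\gamma-1/2}.$$

Give $J\times\Omega$ the normalized counting measure, and put $c(j,m)=N^{d/2}|\widehat{F(g_j)}(m)|$. Then $\|c\|_1\gtrsim L^{-\gamma-1/2}$, while $\|c\|_2\lesssim1$ by Parseval's formula. Hölder's inequality gives
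$$\|c\|_1\le\|c\|_r^{r_0}\,\|c\|_2^{1-r_0},\qquad r_0=\frac r{2-r}.\tag{3.10}$$
Thus $\|c\|_r\gtrsim L^{-B}$, where $B=(\gamma+\frac12)/r_0$ does not depend on $n$. Since $r\le p,q$, we obtain
$$[\![F(g)]\!]\gtrsim N^{S-d/2}|J|^{1/p}L^{-B}.$$
The two choices of $J$ give
$$N^{S-d/2}L^{-B}\lesssim N^{\gamma s},\qquad N^{S-d/2+d/p}L^{-B}\lesssim N^{\gamma S}.\tag{3.11}$$

In (3.9) and (3.11) we have $L=N^{1/n}$. Let first $L\to\infty$ and then $n\to\infty$. This gives $\gamma\ge\gamma_0$. $\square$

*Proof of Theorem 3.1 (2).* The hypothesis applies to $|z|^{\gamma'}$ for every non-integer $\gamma'>\gamma$. Hence $\gamma\ge\gamma_0$ by (1).

Let $\mathcal B$ be the Hölder space of order $\gamma$ of bounded functions on $\mathbf R$ which vanish at $0$. The function $e^{i\lambda t}-1$ has norm $O(\lambda^\gamma)$ in $\mathcal B$ for $\lambda\ge1$. So Lemma 3.2 gives
$$[\![e^{ig}-1]\!]\lesssim(1+[\![g]\!])^\gamma$$
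for every test family.

Let $0\le\eta_1\in C_0^\infty$ be equal to $1$ near the origin and supported where $\eta=1$. Multiplication by $\eta_1$ is bounded for $[\![\cdot]\!]$, and
$$\eta_1(e^{i\eta\Psi}-1)=\eta_1e^{i\Psi}-\eta_1.$$
Take $g=\eta\Psi$ with $\Psi=Nx_1$, with $\Psi=N|x|^2$, and with the family $\Psi_j=j\cdot x$, $N\le|j|<2N$. Using stationary phase in the second case, we get
$$N^s\lesssim N^\gamma,\qquad N^{S-d/2}\lesssim N^\gamma,\qquad N^S\lesssim N^{\gamma(1+d/p)}.$$
Hence $\gamma\ge\gamma_H$. $\square$

## 4. A converse and further consequences

In this section we complete the proof of Theorem 0.1, and then carry it over to the spaces $W^{p,q}_s$ and apply it to Schrödinger equations.

### 4.1. Regularity of operating functions

*Proof of Theorem 0.1 (3).* By Theorem 0.1 (2) and the algebra property, we may subtract $F(0)$ and multiply $F$ by a smooth cutoff function. So we assume that $F(0)=0$ and that $F$ has compact support.

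*Step 1. Local boundedness.* We claim that there are $\delta>0$ and a non-zero $\eta_0\in C_0^\infty$, non-negative and supported where $\eta=1$, such that
$$\|\eta_0F(z+g)\|_X\lesssim1\qquad\text{for }z\in\mathbf C,\ \|g\|_X\le\delta.\tag{4.1}$$
The argument follows [8]. Choose non-zero, non-negative $\eta_l,\zeta_l\in C_0^\infty$, $l\ge1$, such that $\zeta_l=1$ on $\operatorname{supp}\eta_l$ and the $\zeta_l$ have disjoint supports in $\{\eta=1\}$.

Fix $z_0$, and suppose that each of the maps $g\mapsto\eta_lF(z_0+g)$ is unbounded on every neighbourhood of $0$ in $X$. Choose $g_l$ with
$$\|\zeta_lg_l\|_X\le2^{-l},\qquad\|\eta_lF(z_0+g_l)\|_X\ge l\|\eta_l\|_X.$$
Then $f=z_0\eta+\sum\zeta_lg_l$ belongs to $X$, and $\eta_lF(f)=\eta_lF(z_0+g_l)$. This contradicts $\|\eta_lF(f)\|_X\lesssim\|\eta_l\|_X\|F(f)\|_X$.

So one of these maps is bounded near $0$. Replacing $g$ by $g+(z-z_0)\zeta_l$, we see that the bound is uniform for $z$ near $z_0$. After a translation we may assume that $\eta_l(0)>0$. Cover a compact neighbourhood of $\operatorname{supp}F$ by finitely many such sets of $z$, and let $\eta_0$ be supported where all the corresponding functions $\eta_l$ are positive. For the remaining $z$ we have $F(z+g)=0$ if $\delta$ is small. This proves (4.1).

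*Step 2. Fourier coefficients of $F$ at small scales.* Suppose that $F\in C^\beta$, where $\beta<s_+/s_-$ is zero or a positive non-integer. Put
$$\beta'=r_0\frac{s_+}{s_-}+(1-r_0)\beta,$$
with $r_0$ as in (3.10). We shall prove that $F\in C^{\beta''}$ for all $\beta''<\beta'$. The theorem then follows by iteration from $\beta=0$.

Let $T_z$ be the Taylor polynomial of $F$ at $z$ of degree $\lfloor\beta\rfloor$. For $e\in\{\pm1,\pm i\}$, put
$$F_{z,\tau}(t)=(F-T_z)(z+\tau te),\qquad t\in\mathbf R.$$
Then $|F_{z,\tau}(t)|\lesssim|\tau t|^\beta$. By (4.1) and the algebra property,
$$[\![\eta_0F_{z,\tau}(g)]\!]\lesssim1\quad\text{for real }g\text{ with }\tau\|g\|_X\le\delta.\tag{4.2}$$

Fix $n\ge2$. Let $N=L^n$ and $c_0/2\le\tau(LN)^{s_-}\le c_0$, where $c_0>0$ is small. We claim that
$$|\widehat{\chi F_{z,\tau}}(k_1)|\lesssim L^B\tau^{\beta'}\quad\text{for integers }L\le k_1\le2L,\tag{4.3}$$
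where $B$ does not depend on $n$. Below, $H_P$ is formed with $F_{z,\tau}$ in place of $F$, and $\zeta=\chi(y_1+P(y'))\prod_{l\ge2}\chi(y_l)$.

Suppose first that $q\le2$. We use $d_1=nd$, $P=P_*$ and the map (3.8). Choose a real $G\in C^\infty(\mathbf T^{d_1})$ which equals $y_1+|y'|^2$ on $\operatorname{supp}\zeta$. Then $H_P=\zeta F_{z,\tau}(G)$. The function $g=\eta G(\Phi+\omega)$ has quasi-norm $O(N^s)$, so (4.2) applies to it, and
$$h_\omega=\eta_0H_P(\Phi+\omega)=\zeta(\Phi+\omega)\,\eta_0F_{z,\tau}(g).$$

For every $k\in\mathbf Z^{d_1}$, either $|m(k)|\le N/2$ or $|k|\gtrsim L$. Hence $N\lesssim\langle k\rangle^n\langle m-m(k)\rangle$ for $m\in\Omega$. Expanding $\zeta$ in its Fourier series, we get $\|\widehat h_\omega\|_{\ell^q(\Omega)}\lesssim N^{-s}$.

Let $c=N^{d/2}|\widehat h_\omega|$ on $\Omega$, with the normalized counting measure. Then $\|c\|_r\lesssim N^{-s_+}$ and $\|c\|_2\lesssim\tau^\beta$. By (3.4) and Lemma 3.3, $\|c\|_1\gtrsim L^{-1/2}|\widehat{\chi F_{z,\tau}}(k_1)|$ for some $\omega$. Since $N^{-s_+}\asymp L^{s_+}\tau^{s_+/s_-}$, (3.10) gives (4.3).

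Suppose next that $q\ge2$. Let $\sigma$ be real, smooth, odd and $2\pi$-periodic, with $\sigma(t)=t$ for $|t|\le1$. Put $G=\sigma(y_1)+\sigma(y_2)$ and $H=F_{z,\tau}(G)$.

For $0<|k_1|,|k_2|\le3L$, use (3.7) with $\Psi=N|x|^2$ and $\xi=(N,0,\dots,0)$. Since $\sigma$ has mean zero, (3.3) gives $[\![g]\!]\lesssim(LN)^{s_-}$. So (4.2) and Lemma 3.3 show that $|\widehat H(k)|\lesssim N^{-s_+}$ for these $k$. All other Fourier coefficients of $H$ are $O(1)$.

For $d_1=2$ and $P=y_2$ we have $H_P=\zeta H$. The rapid decay of $\widehat\zeta$ now gives $|\widehat H_P(k_1,k_1)|\lesssim N^{-s_+}$ for $L\le k_1\le2L$. This coefficient is a fixed non-zero multiple of $\widehat{\chi F_{z,\tau}}(k_1)$, and (4.3) follows.

*Step 3. Conclusion.* Let $\psi\in C_0^\infty(1,2)$ and $\lambda=L/\tau$. The function $\widehat\psi$ decreases rapidly and all its moments vanish. Poisson's formula therefore gives, for every $A$,
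$$\sum_{k\in\mathbf Z}\psi(k/L)\,\widehat{\chi F_{z,\tau}}(k)=C\int F(z+te/\lambda)\,\widehat\psi(t)\,dt+O(L^{-A}),$$
with a constant $C\neq0$. By (4.3), the integral is $O(L^{B+1+\beta'}\lambda^{-\beta'})$, uniformly in $z$.

All large $\lambda$ occur, and $L\lesssim\lambda^{1/(ns_-)}$. Given $\beta''<\beta'$, we choose $n$ large. Then the one-dimensional Littlewood–Paley pieces of $F$ at frequency $\lambda$ are uniformly $O(\lambda^{-\beta''})$ in each of the four directions $e$. By a finite partition of unity on an annulus, the same holds for the usual Littlewood–Paley pieces. Hence $F\in C^{\beta''}$ for every non-integer $\beta''<\beta'$. $\square$

### 4.2. Modulation spaces of Wiener amalgam type

For $W^{p,q}_s$ the critical exponents do not depend on $p$.

**Theorem 4.1.** *Let $p,q\in(0,\infty]$ and $S>d\max(1,1/q)$. Then Theorem 0.1 holds with $W^{p,q}_s$ in place of $M^{p,q}_s$, and with*
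$$\gamma_P=\max\Big(\frac{s_+}{s_-},\ s-1+\frac1q,\ S-\frac{d+1}2\Big),\qquad\gamma_H=\frac{s_+}{\min(1,s_-)}.$$

In particular, if $s_-\le1$, then the sufficient and the necessary Hölder regularity meet at $s_+/s_-$.

*Proof.* These numbers are the exponents of Theorem 0.1 for $X=M^{q,q}_s$. Indeed, the other entries are redundant, because $(a+c)/(b+c)\le\max(a/b,1)$ for $a,b>0$ and $c\ge0$.

If $\phi\in C_0^\infty$ equals $1$ on the unit cube, then
$$\|f\|_{W^{p,q}_s}\asymp\big\|\{\|\phi(\cdot-j)f\|_X\}_j\big\|_{\ell^p}$$
(see [14]). Take $\psi\in C_0^\infty$ equal to $1$ on $\operatorname{supp}\phi$. Then
$$\phi(\cdot-j)F(f)=\phi(\cdot-j)\,F(\psi(\cdot-j)f),$$
and the positive assertions follow from Theorem 2.1 and (2.1).

The quasi-norms of $X$ and $W^{p,q}_s$ are equivalent for functions supported in $Q_0$. For families with one member, Lemma 3.2 holds for $W^{p,q}_s$ with the same proof. All the lower bounds needed here were obtained from such families. Finally, after its initial reduction, the proof of Theorem 0.1 (3) uses the hypothesis on $F$ only for functions supported in $Q_0$. $\square$

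### 4.3. Schrödinger equations with power nonlinearities

Let $F(z)=\pm|z|^{\gamma-1}z$, and consider
$$u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}F(u(t'))\,dt'.\tag{4.4}$$

**Corollary 4.2.** *Let $p,q\in[1,\infty]$ and $s>d/q'$. Suppose that $p\le2$ and $\gamma>\gamma_P$, or that $\gamma>\gamma_P+1$. For every $u_0\in M^{p,q}_s$ there is a $T>0$, depending on $u_0$ only through its norm, such that (4.4) has a unique solution in $C([-T,T];\mathscr S')$ which is bounded in $M^{p,q}_s$.*

*Proof.* The group $e^{it\Delta}$ is bounded on $X$, locally uniformly in $t$, by [1]. Let $\mathcal U$ be the set of all $u\in C([-T,T];\mathscr S')$ with $\sup_t\|u(t)\|_X\le C\|u_0\|_X$. By Theorem 2.1, the right-hand side of (4.4) maps $\mathcal U$ into itself if $C$ is large and $T$ is small.

If $p\le2$, then $X\subseteq L^2\cap L^\infty$. Hence $\|F(u)-F(v)\|_{L^2}\lesssim\|u-v\|_{L^2}$ on bounded subsets of $X$. For small $T$ the map is then a contraction for the metric $\sup_t\|u-v\|_{L^2}$, in which $\mathcal U$ is complete by Fatou's lemma.

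If $\gamma-1>\gamma_P$, then Theorem 2.1 applies to the first derivatives of $F$. Together with the algebra property, this shows that $F$ is Lipschitz on bounded subsets of $X$. We then use the metric $\sup_t\|u-v\|_X$.

In both cases the same difference estimate gives uniqueness. $\square$
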